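\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cstar}{\ensuremath{\text{C}^{*}}-}
\newcommand{\alg}{\operatorname{Alg}}
\newcommand{\lat}{\operatorname{Lat}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bh}{\BB(\HH)}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
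\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Kadison Transitivity and Automatic Closure]
{Kadison Transitivity on Banach Spaces and for Algebras Containing a Masa}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Invariant linear manifolds, transitivity, reflexivity, Kaplansky density}
\thanks{2020 {\itshape Mathematics Subject Classification}
Primary: 46L05, 47A15; Secondary: 46H15, 47L10, 47L35}

\begin{abstract}
We prove that the density theorems of von Neumann, Kaplansky and Kadison hold for all bounded representations of \cstar algebras on Banach spaces. An operator leaving invariant the closed invariant subspaces of such a representation is the strong limit of the image of a bounded net. A topologically irreducible representation is algebraically irreducible and is similar to a $*$-representation on Hilbert space. Every invariant linear manifold is closed if, and only if, the closed invariant subspaces satisfy the ascending chain condition.

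The same criterion holds for every norm closed algebra on Hilbert space which contains a masa. If such an algebra is topologically transitive, then it is algebraically transitive and its unit ball is strongly dense in that of $\bh$. We also determine which von Neumann algebras can replace the masa in the transitivity theorem.
\end{abstract}
\maketitle

By a theorem of Kadison~\cite{Kad57}, a $*$-representation of a \cstar algebra with no non-trivial closed invariant subspace has no non-trivial invariant linear manifold. How much of the involution does this require? There are two ways to give it up. One may keep the \cstar algebra and let it act on a Banach space, or keep the Hilbert space and allow the algebra to be non-selfadjoint. In both cases there is a broader question, studied by Donsig, Hopenwasser and Pitts~\cite{DHP}: when is every invariant linear manifold closed?

Our main purpose is to settle the first case completely. Let $\pi$ be a bounded unital representation of a \cstar algebra $\CC$ on a Banach space $X$. We show that the strong closure of $\pi(\CC)$ is $\alg\lat\pi(\CC)$, with control of the norms of the approximants (Theorem~\ref{T:density}). It follows that if $\pi$ is topologically irreducible, then $X$ is isomorphic to a Hilbert space and $\pi$ is similar to an irreducible $*$-representation (Theorem~\ref{T:kadison}). In general, every invariant manifold is closed exactly when $\lat\pi(\CC)$ has no infinite strictly ascending sequence (Theorem~\ref{T:acc}). No restriction is placed on $\CC$ or on $X$.

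The problem of extending Kadison's theorem to Banach spaces goes back to Barnes~\cite{Bar74}. He obtained the conclusion of Theorem~\ref{T:kadison} when $X$ is reflexive and some family of operators in $\pi(\CC)$ has a non-zero finite dimensional common kernel; see also~\cite{Bar77}. Radjavi~\cite{Rad75} obtained it when $\pi(\CC)$ contains a non-zero finite rank operator. When $X$ is assumed to be a Hilbert space, it follows from the work of Christensen~\cite{Chr81} and Haagerup~\cite{Haa83} on the similarity problem, a full solution of which is given in the recent preprint~\cite{OAIsim}. For general Banach algebras the two notions of irreducibility differ; see~\cite{Dix97}.

The reflexivity statement originates in Bade's theorem on Boolean algebras of projections~\cite{Bad55}, and is known for commutative $\CC$~\cite{AAK,HO89}. Hadwin and Orhon~\cite{HO91} took up the non-commutative problem and proved reflexivity for separable GCR algebras acting on reflexive spaces; see also~\cite{Gok}. For $\CC$ acting on itself it is due to Shulman~\cite{Shu94}, and Katsoulis~\cite{Kat} has a related result for Hilbert \cstar modules.

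On the non-selfadjoint side, Hopenwasser~\cite{Hop01} showed that a CSL algebra has only closed invariant manifolds exactly when its lattice is hyperatomic. Two families of norm closed algebras were added in~\cite{DHP}, and the strictly semi-transitive ones in~\cite{RT05}. It is pointed out in~\cite{DHP} that a Kadison theorem for all norm closed algebras would solve the transitive algebra problem, to which a counterexample is now given in~\cite{OAItr}. The classical positive results are Arveson's theorem~\cite{Arv67} that a transitive algebra containing a masa is weakly dense, and Foia\c{s}'s theorem~\cite{Foi72} that an algebra with no non-trivial invariant operator range is weakly dense. We show that, for norm closed algebras, either hypothesis gives algebraic transitivity.

Section one treats \cstar algebras. Its key step, Lemma~\ref{L:lusin}, is a transitivity theorem for the dual of $\CC$, in which an equation is solved exactly after cutting down by a projection that commutes with the action of $\CC$. Section two is independent of the first. It contains the improvements of the theorems of Foia\c{s} and Arveson, extends Hopenwasser's theorem to all norm closed algebras containing a masa, and shows that the masa hypothesis is sharp. Neither \cite{OAIsim} nor \cite{OAItr} is used.

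Our notation follows~\cite{DHP}. Scalars are complex, and a \emph{representation} is a bounded homomorphism into $\BB(X)$ for a non-zero Banach space $X$. Adjoining an identity does not change the invariant manifolds, so all algebras and representations are taken to be unital. For an algebra $\AA\subseteq\BB(X)$, the lattice of closed invariant subspaces is $\lat\AA$, and $\alg\lat\AA$ consists of the operators leaving each of them invariant. The orbit of $x$ is $\{\AA x\}$ and its closure is $[\AA x]$. An invariant manifold is \emph{finitely generated} if it is a finite sum of orbits. We call $\AA$ \emph{transitive} if every non-zero orbit is dense, and \emph{algebraically transitive} if every non-zero orbit is $X$.

We shall often use the open mapping theorem in the following form. For a bounded operator $V$ between Banach spaces, these are equivalent: $V$ is onto; $V^*$ is bounded below; the closure of the image of the unit ball is a neighborhood of $0$.

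We end the introduction with the elementary part of the automatic closure results. Say that $\lat\AA$ satisfies the \emph{ascending chain condition} if each increasing sequence in it is eventually constant. The union of a strictly increasing sequence in $\lat\AA$ is an invariant manifold which is not finitely generated and, by Baire's theorem, not closed. So the chain condition is necessary for either property. Conversely, suppose that the chain condition holds and that
\begin{equation}\label{E:sum}
W+\{\AA x\}\text{ is closed whenever } W\in\lat\AA \text{ and } x\in X.
\end{equation}
Any invariant manifold then contains a maximal closed, finitely generated invariant manifold, and equals it by~\eqref{E:sum}. Thus every invariant manifold is closed and finitely generated.

\section{\cstar Algebras}

Throughout this section $\pi$ is a representation of a \cstar algebra $\CC$ on a Banach space $X$, and we write $cx$ for $\pi(c)x$. There need not be any non-zero bounded module map from $X$ into a $*$-representation; consider $C[0,1]$ acting on $L^1[0,1]$. There are, however, always many module maps into $\CC^*$, and we work with these.

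We need Haagerup's description of the predual of a von Neumann algebra $\fN$; see~\cite{Haa79} and~\cite[Chapters~I and~II]{Terp}. There is a von Neumann algebra $\fR\supseteq\fN$ with a faithful normal semifinite trace $\tau$ and a one-parameter automorphism group $\theta_s$, such that $\tau\circ\theta_s=e^{-s}\tau$ and the fixed point algebra is $\fN$. The automorphisms extend to the $*$-algebra of $\tau$-measurable operators, and
\[
L^1(\fN)=\{h: h \text{ is $\tau$-measurable and } \theta_s(h)=e^{-s}h \text{ for all } s\}
\]
is an $\fN$-bimodule. It carries a linear functional $\tr$, satisfying $\tr(ah)=\tr(ha)$ for $a\in\fN$, such that $h\mapsto\tr(\,\cdot\,h)$ is a bijection onto $\fN_*$. We give $L^1(\fN)$ the norm of $\fN_*$. Then $\norm{ahb}\le\norm{a}\norm{h}\norm{b}$, and $hq_k\to hp$ in norm whenever projections $q_k$ decrease to $p$.

Fix $n\ge1$, and put $\fM=\CC^{**}$ and $\fN=M_n(\fM)$. Let $e_{ij}$ be the matrix units, identify $\fM$ with $e_{11}\fN e_{11}$, and set
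\[
Y=e_{11}L^1(\fN).
\]
Thus $\fM$ acts on $Y$ on the left and $\fN$ acts on the right. For $y\in Y$, the map $m\mapsto my$ is continuous from the weak$^*$ topology of $\fM$ to the weak topology of $Y$. So the theorems of Goldstine and Mazur give
\begin{equation}\label{E:goldstine}
my\in\overline{\{cy: c\in\CC,\ \norm{c}\le\norm{m}\}}\qquad(m\in\fM,\ y\in Y),
\end{equation}
where the closure is in norm.

The first lemma compares two elements of $Y$, as one compares two functions by splitting their domain according to which has the larger modulus.

\begin{lemma}\label{L:compare}
Let $y,z\in Y$ and let $q\in\fN$ be a projection. There are a projection $p\le q$ in $\fN$ and contractions $a,b\in\fM$ such that
\[
zp=ayp\quad\text{and}\quad y(q-p)=bz(q-p).
\]
\end{lemma}

\begin{proof}
The $\tau$-measurable operator $h=q(y^*y-z^*z)q$ is selfadjoint, and $\theta_s(h)=e^{-2s}h$. Its spectral projection $p$ for $(0,\infty)$ is therefore fixed by each $\theta_s$, and so lies in $\fN$. We have $p\le q$, $php\ge0$ and $(q-p)h(q-p)\le0$. Hence it suffices to show that if $u,v\in Y$ and $u^*u\le v^*v$, then $u=av$ for some contraction $a\in\fM$.

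Let $\ell$ be the range projection of $v$. On a common $\tau$-dense domain we have $\norm{u\xi}\le\norm{v\xi}$. So $v\xi\mapsto u\xi$ defines a contraction $a\in\fR$ with $u=av$ and $a=a\ell$, and these two equations determine $a$. Since $\theta_s$ multiplies $u$ and $v$ by the same scalar, it fixes $\ell$, and $\theta_s(a)$ satisfies the same equations. Thus $a\in\fN$. Likewise $e_{11}a=a$, and $ae_{11}=a$ because $\ell\le e_{11}$. Hence $a\in\fM$.
\end{proof}

The successive approximation in the next proof is modeled on that in Kadison's theorem and in the non-commutative Lusin theorem~\cite{Sai67}. In the latter, the projection does not commute with the algebra. Here it acts on the opposite side from $\CC$, so its kernel is an invariant subspace.

\begin{lemma}\label{L:lusin}
Let $y,z\in Y$, let $q\in\fN$ be a projection, and let $t,\eps>0$. There are $c\in\CC$ and a projection $p\le q$ in $\fN$ such that
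\[
cyp=zp,\qquad \norm{c}\le t+\eps,\qquad \norm{y(q-p)}\le t^{-1}\norm{z}+\eps.
\]
\end{lemma}

\begin{proof}
Put $t_0=t$ and $t_k=2^{-k}\eps$ for $k\ge1$. Start with $q_0=q$ and $z_0=z$. Given $q_k$ and $z_k$, apply Lemma~\ref{L:compare} to $t_ky$, $z_k$ and $q_k$. We obtain a projection $q_{k+1}\le q_k$ and $m_k\in\fM$ with
\[
\norm{m_k}\le t_k,\qquad z_kq_{k+1}=m_kyq_{k+1},\qquad
t_k\norm{y(q_k-q_{k+1})}\le\norm{z_kq_k}.
\]
By~\eqref{E:goldstine} there is $c_k\in\CC$ with $\norm{c_k}\le t_k$ and $\norm{(m_k-c_k)y}\le t_{k+1}^2$. Set $z_{k+1}=z_k-c_ky$. Then $\norm{z_{k+1}q_{k+1}}\le t_{k+1}^2$.

Let $c=\sum_{k\ge0}c_k$ and $p=\bigwedge_kq_k$. Then $\norm{c}\le t+\eps$ and $(z-cy)p=\lim_k z_kp=0$. Finally,
\[
\norm{y(q-p)}\le\sum_{k\ge0}t_k^{-1}\norm{z_kq_k}
\le t^{-1}\norm{z}+\sum_{k\ge1}t_k=t^{-1}\norm{z}+\eps.\qedhere
\]
\end{proof}

The following lemma is a form of a known description of module maps. The main estimate in its proof is Paschke's~\cite{Pas73}.

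\begin{lemma}\label{L:mult}
Let $Z$ be a closed subspace of $Y$ with $\CC Z\subseteq Z$, and let $S\in\BB(Z)$. Suppose that $wq=0$ implies $(Sw)q=0$, for all $w\in Z$ and all projections $q\in\fN$. Then there is $m\in\fM$ with $\norm{m}\le\norm{S}$ and $Sw=mw$ for all $w\in Z$.
\end{lemma}

\begin{proof}
By~\eqref{E:goldstine}, $\fM Z\subseteq Z$. The weak$^*$ closed right ideal $\{a\in\fN: Za=0\}$ equals $e^\perp\fN$ for a projection $e$, and $Z\subseteq Ye$. Under the pairing $\tr(vw)$, the dual of $Ye$ is isometrically $V=e\fN e_{11}$. If $v\in V$ annihilates $Z$, then for $w\in Z$ and $a\in\fN$,
\[
\tr(awv)=\tr\bigl(v(e_{11}ae_{11})w\bigr)=0.
\]
So $Zv=0$, whence $v\in e^\perp\fN$ and $v=0$. Therefore $Z=Ye$.

For a projection $q\le e$, the hypothesis gives $S(wq)q^\perp=0$ and $S(w-wq)q=0$, so that $S(wq)=(Sw)q$. Thus $S$ commutes with the right action of $e\fN e$, and its Banach adjoint $\Phi\colon V\to V$ satisfies $\Phi(bv)=b\Phi(v)$ for $b\in e\fN e$. Taking $b=(vv^*+\delta e)^{-1/2}$, we have $\norm{bv}\le1$ and hence $\norm{b\Phi(v)}\le\norm{S}$. Letting $\delta$ decrease to $0$ gives
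\[
\Phi(v)\Phi(v)^*\le\norm{S}^2vv^*.
\]
Apply this to $v=\sum b_iv_i$, with $v_i\in V$ fixed and $b_i\in e\fN e$ arbitrary. By the usual test for positivity of a matrix over a \cstar algebra~\cite[Section~IV.3]{Tak},
\[
\bigl[\Phi(v_i)\Phi(v_j)^*\bigr]_{i,j}\le\norm{S}^2\bigl[v_iv_j^*\bigr]_{i,j}.
\]

Let $\fN$ act as a von Neumann algebra on $\KK$. The last inequality shows that $\sum v_i^*\eta_i\mapsto\sum\Phi(v_i)^*\eta_i$ defines an operator $r$ of norm at most $\norm{S}$ on the closed span of $V^*\KK$. Extend $r$ by zero on the orthogonal complement. It commutes with $\fN'$ and satisfies $r=e_{11}re_{11}$, so $m=r^*$ lies in $\fM$. We have $\Phi(v)=vm$ for all $v\in V$, which says that $Sw=mw$.
\end{proof}

We now bring in the representation. An element $y\in Y$ is a normal functional on the first column of $\fN$. So sending $y$ to the $n$ functionals $c\mapsto\tr(e_{i1}cy)$ is a Banach space isomorphism of $Y$ onto $(\CC^*)^n$. Given $f_1,\dots,f_n\in X^*$, we may therefore define a bounded operator $J\colon X\to Y$ by
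\begin{equation}\label{E:J}
\tr(e_{i1}\,c\,Jx)=f_i(cx)\qquad(c\in\CC,\ 1\le i\le n).
\end{equation}
It satisfies $J(cx)=cJx$. When $n=1$, we have $\norm{Jx}=\sup\{|f_1(cx)|:\norm{c}\le1\}$.

\begin{proposition}\label{P:local}
Let $T\in\alg\lat\pi(\CC)$ and let $J$ be given by~\eqref{E:J}. There is $m\in\fM$ with $\norm{m}\le\norm{\pi}\norm{T}$ such that $JTx=mJx$ for all $x\in X$.
\end{proposition}

\begin{proof}
Assume $T\ne0$ and put $K=\norm{\pi}\norm{T}$. For each projection $p\in\fN$, the subspace $X_p=\{x\in X:(Jx)p=0\}$ belongs to $\lat\pi(\CC)$. Hence
\begin{equation}\label{E:local}
(Jx)p=0\quad\text{implies}\quad(JTx)p=0.
\end{equation}

We first show that $\norm{JTx}\le K\norm{Jx}$ for all $x$. If this fails for some $x$, we can choose $t,\eps>0$ so that
\[
t+\eps<K^{-1}\quad\text{and}\quad t^{-1}\norm{Jx}+\eps<\norm{JTx}.
\]
Apply Lemma~\ref{L:lusin} with $y=JTx$, $z=Jx$ and $q=I$. We obtain $c$ and $p$ with $\norm{c}<K^{-1}$, $x-cTx\in X_p$ and $(JTx)p\ne0$. By~\eqref{E:local}, $x\notin X_p$. Thus $\pi(c)T$ induces an operator on $X/X_p$ which has norm less than one and fixes a non-zero vector, a contradiction.

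It follows that $S(Jx)=JTx$ defines an operator $S$, of norm at most $K$, on the closure $Z$ of $JX$. It remains to verify the hypothesis of Lemma~\ref{L:mult}, that is, to extend~\eqref{E:local} from $JX$ to $Z$.

Suppose that $w\in Z$ and $wq=0$. Fix $y\in JX$ and $\delta>0$, and choose $w'\in JX$ with $\norm{w-w'}\le\delta^2$. Then $\norm{w'q}\le\delta^2$. Lemma~\ref{L:lusin}, with $z=w'q$ and $t=\eps=\delta$, gives $c\in\CC$ and $p\le q$ such that
\[
(w'-cy)p=0,\qquad\norm{c}\le2\delta,\qquad\norm{y(q-p)}\le2\delta.
\]
Since $w'-cy\in JX$, we have $\bigl(S(w'-cy)\bigr)p=0$ by~\eqref{E:local}. Therefore
\begin{align*}
\norm{(Sw)q}&\le\norm{\bigl(S(w-w'+cy)\bigr)p}+\norm{(Sw-y)(q-p)}+\norm{y(q-p)}\\
&\le K\bigl(\delta^2+2\delta\norm{y}\bigr)+\norm{Sw-y}+2\delta.
\end{align*}
Let $\delta$ tend to $0$, and then let $y$ tend to $Sw$. This gives $(Sw)q=0$.
\end{proof}

We can now prove the Banach space form of the theorems of von Neumann and Kaplansky.

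\begin{theorem}\label{T:density}
Let $\pi$ be a representation of a \cstar algebra $\CC$ on a Banach space $X$. Every $T\in\alg\lat\pi(\CC)$ is the strong operator limit of a net $\pi(c_\lambda)$ with
\[
\norm{c_\lambda}\le\norm{\pi}\norm{T}.
\]
In particular, the strong closure of $\pi(\CC)$ is $\alg\lat\pi(\CC)$. If $\pi$ is contractive, the image of the unit ball of $\CC$ is strongly dense in the unit ball of this algebra.
\end{theorem}

\begin{proof}
A strongly continuous linear functional on $\BB(X)$ has the form $\varphi(R)=\sum_{i=1}^nf_i(Rx_i)$. Form $J$ from $f_1,\dots,f_n$ and take $m$ from Proposition~\ref{P:local}. Then
\[
\varphi(T)=\sum_i\tr(e_{i1}JTx_i)=\sum_i\tr(e_{i1}\,m\,Jx_i).
\]
By~\eqref{E:J}, the right side is the value at $m$ of the normal extension of $\varphi\circ\pi$ to $\CC^{**}$. So $|\varphi(T)|\le\norm{\pi}\norm{T}\norm{\varphi\circ\pi}$. By the Hahn--Banach theorem, $T$ lies in the strong closure of the absolutely convex set $\{\pi(c):\norm{c}\le\norm{\pi}\norm{T}\}$. The other assertions follow, since $\alg\lat\pi(\CC)$ is strongly closed and contains $\pi(\CC)$.
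\end{proof}

\begin{theorem}\label{T:kadison}
Let $\pi$ be a representation of a \cstar algebra $\CC$ on a Banach space $X$. The following are equivalent.
\begin{enumerate}
\item The only closed invariant subspaces are $\{0\}$ and $X$.
\item The only invariant linear manifolds are $\{0\}$ and $X$.
\item There are an irreducible $*$-representation $\rho$ of $\CC$ on a Hilbert space $\HH$ and an invertible operator $U\colon\HH\to X$ with $\pi(c)=U\rho(c)U^{-1}$ for all $c\in\CC$.
\end{enumerate}
Moreover, $\norm{U}\|U^{-1}\|=\norm{\pi}$ in \textup{(3)}. Thus $X$ is isometric to a Hilbert space if $\pi$ is contractive and irreducible.
\end{theorem}

\begin{proof}
($1\Rightarrow2$) Here $\alg\lat\pi(\CC)=\BB(X)$. Fix a unit vector $x$. Every vector in the unit ball of $X$ is the image of $x$ under a contraction of rank at most one. By Theorem~\ref{T:density}, the closure of $\{cx:\norm{c}\le\norm{\pi}\}$ contains the unit ball. So $c\mapsto cx$ is onto.

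($2\Rightarrow3$) This step is standard. For $x\ne0$, the left ideal $L=\{c:cx=0\}$ is maximal, and so is the left kernel of a pure state. Let $(\rho,\HH,\xi)$ be its GNS representation. By Kadison's theorem, $c\mapsto\rho(c)\xi$ maps $\CC$ onto $\HH$. This map and $c\mapsto cx$ are bounded surjections with kernel $L$, so $U\rho(c)\xi=cx$ defines the required isomorphism.

($3\Rightarrow1$) Similarity preserves the lattice of closed invariant subspaces.

For the last assertion, let $\xi$ and $\eta$ be unit vectors in $\HH$. Kadison's theorem gives a unitary $u\in\CC$ with $\rho(u)\xi=\eta$. Then $\norm{U\eta}=\norm{\pi(u)U\xi}\le\norm{\pi}\norm{U\xi}$. Thus $\norm{U}\|U^{-1}\|\le\norm{\pi}$, and the reverse inequality is immediate from (3).
\end{proof}

We turn to reducible representations. For a commutative subspace lattice, the ascending chain condition is equivalent to being hyperatomic~\cite{Hop01,DHP}. So the next theorem is the counterpart of~\cite[Theorem~4]{DHP}.

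\begin{theorem}\label{T:acc}
Let $\pi$ be a representation of a \cstar algebra $\CC$ on a Banach space $X$. The following are equivalent.
\begin{enumerate}
\item $\lat\pi(\CC)$ satisfies the ascending chain condition.
\item Every invariant linear manifold for $\pi(\CC)$ is closed.
\item Every invariant linear manifold for $\pi(\CC)$ is finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
By the discussion in the introduction, we need only show that (1) implies~\eqref{E:sum}. The chain condition passes to quotients, so it is enough to show that (1) makes every orbit closed.

Suppose that $\{\CC x\}$ is not closed. Replace $X$ by $[\CC x]$, and then by its quotient by a closed invariant subspace $W$ which is maximal subject to $\{\CC x\}+W\ne X$. We are now in the following situation: $\{\CC x\}$ is dense and proper, while $\{\CC x\}+W=X$ for every non-zero $W\in\lat\pi(\CC)$. Passing to the equivalent norm $w\mapsto\sup_{\norm{c}\le1}\norm{cw}$, we may assume that $\pi$ is contractive. We also take $\norm{x}=1$. For each non-zero $W\in\lat\pi(\CC)$, the open mapping theorem gives a constant $K_W$ such that every unit vector of $X$ has the form
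\begin{equation}\label{E:split}
cx+w,\qquad c\in\CC,\quad w\in W,\quad \norm{c},\norm{w}\le K_W.
\end{equation}

Since $c\mapsto cx$ is not onto, its adjoint is not bounded below. So there are unit vectors $f_k\in X^*$ such that $\norm{J_kx}\to0$, where $J_k$ is the map~\eqref{E:J} formed from the single functional $f_k$. The $J_k$ are contractive module maps and $\{\CC x\}$ is dense. Also, \eqref{E:split} gives $1\le K_W(\norm{J_kx}+\norm{J_k|_W})$. Consequently,
\begin{equation}\label{E:hump}
\lim_k\norm{J_kv}=0\ \ (v\in X),\qquad
\liminf_k\norm{J_k|_W}>0\ \ (0\ne W\in\lat\pi(\CC)).
\end{equation}

We construct a decreasing sequence $W_j$ in $\lat\pi(\CC)$ and vectors $v_j\in W_j$ with $\norm{v_j-v_{j-1}}\le4^{-j}$, starting from $W_0=X$ and $v_0=x$. Suppose this has been done up to $j-1$. Then $\norm{v_{j-1}-x}\le1/3$, so $W_{j-1}\ne0$. By~\eqref{E:hump}, there are $k$ and a unit vector $w_j\in W_{j-1}$ such that
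\[
\norm{J_kx}+\norm{J_kv_{j-1}}<4^{-j-2}\norm{J_kw_j}.
\]
Apply Lemma~\ref{L:lusin} with $y=J_kw_j$, $z=J_kv_{j-1}$, $q=I$, $t=4^{-j-1}$ and $\eps=\min\{t,\norm{y}/4\}$. With the resulting $c$ and $p$, put
\[
\Phi_j(v)=(J_kv)p,\qquad v_j=v_{j-1}-cw_j,\qquad W_j=W_{j-1}\cap\ker\Phi_j.
\]
Then $\Phi_j$ is a bounded module map, $v_j\in W_j$ and $\norm{c}\le4^{-j}$, which completes the inductive step. The lemma also gives $\norm{\Phi_jw_j}\ge\norm{J_kw_j}/2$, and hence
\begin{equation}\label{E:ratio}
\norm{\Phi_jx}<4^{-j}\norm{\Phi_jw_j}.
\end{equation}

The limit of the $v_j$ is within $1/3$ of $x$ and lies in $W=\bigcap_jW_j$. So $W\ne0$, and we may write each $w_j$ in the form~\eqref{E:split}. Since $\Phi_j$ vanishes on $W$, this gives $\norm{\Phi_jw_j}\le K_W\norm{\Phi_jx}$ for all $j$, contradicting~\eqref{E:ratio}.
\end{proof}

\begin{remark}
A $*$-representation satisfies these conditions only if it is a finite direct sum of irreducible ones~\cite{DHP}. On Banach spaces there are other examples. Put $\HH_1=\bbC$ and $\HH_k=\HH_1\oplus\dots\oplus\HH_{k-1}$. Let $\CC_m$ and $X_m$ consist, respectively, of the sequences $c_k\in\BB(\HH_k)$ and $x_k\in\HH_k$ satisfying
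\[
c_k=\bigoplus_{j<k}c_j,\qquad
x_k=(1-2^{1-k})^{-1/2}\bigoplus_{j<k}2^{-j/2}x_j\qquad(k>m).
\]
In both cases the first $m$ terms are arbitrary, and the supremum norm is attained among them. Let $\CC$ and $X$ be the closures of $\bigcup\CC_m$ and $\bigcup X_m$ in this norm. Then $\CC$, which is the just-infinite AF algebra constructed in~\cite{GMR}, acts on $X$ coordinatewise.

Every $x\in X$ satisfies $\lim_k\norm{x_k}^2=\sum_j2^{-j}\norm{x_j}^2$. So if $x\ne0$, then $F=\{k:x_k=0\}$ is finite and $\inf_{k\notin F}\norm{x_k}>0$. Let $R_m\colon X\to X_m$ be the contractive projection which keeps the first $m$ terms; then $R_m\to I$ strongly. If $y\in X$ vanishes on $F$, there is a bounded sequence $b_m\in\CC_m$ with $b_mR_mx=R_my$, and hence $b_mx\to y$. Thus every non-zero closed invariant subspace has finite codimension, and by Theorem~\ref{T:acc} every invariant manifold is closed. But the invariant subspaces $\ker R_m$ decrease strictly, so the representation is not a finite direct sum of irreducible ones.
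\end{remark}

\section{Non-selfadjoint Algebras}

In this section $\AA$ is a subalgebra of $\bh$, with $\HH$ separable, and a masa is a maximal abelian $*$-subalgebra of $\bh$. Given $x,y\in\HH$, let $\kappa$ be the norm of the functional $a\mapsto\ip{ax}{y}$ on $\AA$. Extend this functional to $\bh$ without increasing its norm and take the polar decomposition. We obtain a $*$-representation $\sigma$ of $\bh$, possibly on a non-separable space, and vectors $\xi$ and $\eta$ such that
\begin{equation}\label{E:gns}
\ip{ax}{y}=\ip{\sigma(a)\xi}{\eta}\quad(a\in\AA),\qquad
\norm{\xi},\norm{\eta}\le\kappa^{1/2}.
\end{equation}

Our first use of~\eqref{E:gns} reduces automatic closure, for an arbitrary norm closed algebra, to a question about operator ranges, that is, ranges of bounded operators from a Hilbert space into $\HH$.

\begin{theorem}\label{T:range}
Let $\AA$ be norm closed. Every invariant linear manifold for $\AA$ is closed if, and only if, every invariant operator range is closed. In particular, if $\{0\}$ and $\HH$ are the only invariant operator ranges, then $\AA$ is algebraically transitive.
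\end{theorem}

\begin{proof}
Assume that every invariant operator range is closed, and suppose that $\{\AA x\}\ne[\AA x]$. There are then unit vectors $y_n\in[\AA x]$ such that $a\mapsto\ip{ax}{y_n}$ has norm at most $4^{-n}$. Choose $\sigma_n$, $\xi_n$ and $\eta_n$ as in~\eqref{E:gns}. In the Hilbert direct sum, let $G$ be the closure of
\[
\{(ax,\sigma_1(a)\xi_1,\sigma_2(a)\xi_2,\dots):a\in\AA\},
\]
and let $V\colon G\to[\AA x]$ take the first coordinate. The range of $V$ is invariant and dense in $[\AA x]$. Since $\norm{V^*y_n}\le\norm{\eta_n}\le2^{-n}$, it is not closed, a contradiction.

Thus all orbits are closed. A sum of two closed subspaces is an operator range, so~\eqref{E:sum} holds. Finally, suppose that $W_1\subsetneq W_2\subsetneq\cdots$ in $\lat\AA$. The map $(h_n)\mapsto\sum2^{-n}h_n$ from $\bigoplus W_n$ to $\bigvee W_n$ has dense invariant range. It is not onto, since its adjoint has norm at most $2^{-n}$ on $W_{n+1}\ominus W_n$. This contradiction gives the chain condition, and so every invariant manifold is closed. The remaining assertions are immediate.
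\end{proof}

When $\AA$ contains a masa, \eqref{E:gns} gives an exact estimate. The use of spectral subspaces of a positive function to produce invariant subspaces is familiar from~\cite{Arv67,Foi72,Dav82}.

\begin{proposition}\label{P:masa}
Let $\AA$ be an algebra, not necessarily closed, which contains a masa $\DD$. If $T\in\alg\lat\AA$ is a contraction and $x\in\HH$, then $Tx$ lies in the closure of $\{ax:a\in\AA,\ \norm{a}\le1\}$.
\end{proposition}

\begin{proof}
Fix $y\in\HH$ and take $\kappa$, $\sigma$, $\xi$ and $\eta$ as in~\eqref{E:gns}. By the Hahn--Banach theorem, it suffices to show that $|\ip{Tx}{y}|\le\kappa$.

Let $z\in\DD^{**}$ be the central support of the identity representation of $\DD$, and choose positive contractions $d_\lambda\in\DD$ converging $\sigma$-strongly to $z$. Then $d_\lambda\to I$ strongly on $\HH$, while $\sigma(d_\lambda)$ converges strongly to the projection $E$ onto the normal part of $\sigma|_\DD$. Substituting $d_\lambda ad_\lambda$ for $a$ in~\eqref{E:gns} and passing to the limit, we may replace $\xi$ and $\eta$ by $E\xi$ and $E\eta$.

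Identify $\HH$ with $L^2(\mu)$ and $\DD$ with $L^\infty(\mu)$, for a finite measure $\mu$. By normality, there are non-negative $u,v\in L^2(\mu)$ with $\norm{\sigma(d)\xi}=\norm{du}$ and $\norm{\sigma(d)\eta}=\norm{dv}$ for all $d\in\DD$. Then $\norm{u}\norm{v}\le\kappa$, and~\eqref{E:gns} gives
\begin{equation}\label{E:dom}
|\ip{adx}{d'y}|\le\norm{a}\norm{du}\norm{d'v}\qquad(a\in\AA,\ d,d'\in\DD).
\end{equation}
Put $f=u/|x|$ and $g=v/|y|$, with the value $\infty$ wherever the denominator vanishes. For $s,t>0$, let $P_s,Q_t\in\DD$ be the characteristic functions of $\{f\le s\}$ and $\{g\le t\}$. The manifolds $\DD P_sx$ and $\DD Q_ty$ are dense in $P_s\HH$ and $Q_t\HH$, so~\eqref{E:dom} yields
\[
\norm{Q_taP_s}\le st\norm{a}\qquad(a\in\AA).
\]
Applying this with $Q_taP_s$ in place of $a$, we find that $Q_t\AA P_s=0$ whenever $st<1$. The closed span of $\AA P_s\HH$ is invariant under $T$, so also $Q_tTP_s=0$, and $\norm{Q_tTx}\le\|P_s^\perp x\|$. Letting $t$ increase to $1/s$, we obtain
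\[
\int_{\{g<1/s\}}|Tx|^2\,d\mu\le\int_{\{f>s\}}|x|^2\,d\mu.
\]
Multiply by $2s$ and integrate over $s>0$. With the convention $0\cdot\infty=0$, the result is
\[
\int g^{-2}|Tx|^2\,d\mu\le\int f^2|x|^2\,d\mu\le\norm{u}^2.
\]
In particular, $Tx$ vanishes almost everywhere on $\{g=0\}$. Hence
\[
|\ip{Tx}{y}|\le\int_{\{0<g<\infty\}}g^{-1}|Tx|\,v\,d\mu\le\norm{u}\norm{v}\le\kappa.\qedhere
\]
\end{proof}

The next theorem obtains the conclusions of Kaplansky and Kadison from the hypothesis of Arveson's density theorem.

\begin{theorem}\label{T:arveson}
Let $\AA$ be a transitive algebra containing a masa. Then the unit ball of $\AA$ is strongly dense in the unit ball of $\bh$. If $\AA$ is also norm closed, then for every $T\in\bh$, finite rank projection $P$ and $\eps>0$, there is $a\in\AA$ with $aP=TP$ and $\norm{a}\le\norm{T}+\eps$. In particular, $\AA$ is then algebraically transitive.
\end{theorem}

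\begin{proof}
Represent the masa as $L^\infty(\mu)$, with $\mu$ finite, and let $T$ be a contraction. Let $E_1,\dots,E_n$ be the projections given by a partition into sets of positive measure. Let $h_1,\dots,h_n$ be the normalized characteristic functions of these sets, and $R$ the projection onto their span.

Fix $\delta>0$. Since $\alg\lat\AA=\bh$, Proposition~\ref{P:masa} gives contractions $a_i,b_j\in\AA$ with $\norm{a_ih_i-h_1}<\delta$ and $\norm{b_jh_1-h_j}<\delta$. We may assume that $a_i=a_iE_i$ and $b_j=E_jb_j$. Then $\sum a_i^*a_i\le I$ and $\sum b_jb_j^*\le I$, so
\[
a=\sum_{i,j}\ip{Th_i}{h_j}\,b_ja_i\in\AA
\]
is the product of a contractive row, a contractive scalar matrix and a contractive column. Thus $\norm{a}\le1$. Also $\norm{ah_i-RTh_i}\le2n\delta$ for each $i$. As $\delta$ is arbitrary and $R\to I$ strongly under refinement of the partition, the first assertion follows.

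Now let $T$ be arbitrary. Choose $a_0\in\AA$ with $\norm{a_0}\le\norm{T}$ and $\norm{(T-a_0)P}\le\eps/2$. Applying the first assertion to the successive errors, choose $a_k\in\AA$ with $\norm{a_k}\le2^{-k}\eps$ and $\norm{(T-a_0-\dots-a_k)P}\le2^{-k-1}\eps$. If $\AA$ is norm closed, $\sum a_k$ is the required element.
\end{proof}

If $\AA$ contains a masa, then $\lat\AA$ is a commutative subspace lattice. Recall that such a lattice $\LL$ is hyperatomic, meaning that each of its non-zero projections is generated by finitely many atoms, exactly when it satisfies the ascending chain condition. In that case every invariant manifold for $\alg\LL$ is closed and is a single orbit~\cite{Hop01}, \cite[Theorem~4]{DHP}.

\begin{theorem}\label{T:hyper}
Let $\AA$ be a norm closed algebra containing a masa, and let $\LL=\lat\AA$. The following are equivalent.
\begin{enumerate}
\item $\LL$ is hyperatomic.
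\item Every invariant linear manifold for $\AA$ is closed.
\item Every invariant linear manifold for $\AA$ is a single orbit.
\end{enumerate}
In this case, $\{\AA x\}=\{\alg\LL\,x\}$ for every $x\in\HH$.
\end{theorem}

\begin{proof}
Each of (2) and (3) implies the chain condition, and hence (1). Assume (1) and fix $x$. The orbit $\{\alg\LL\,x\}$ is closed, so the image of the unit ball of $\alg\LL$ under $T\mapsto Tx$ is a neighborhood of $0$ in this orbit. By Proposition~\ref{P:masa}, so is the closure of the image of the unit ball of $\AA$. Since $\AA$ is complete, $\{\AA x\}=\{\alg\LL\,x\}$. The two algebras therefore have the same orbits and the same invariant manifolds, which gives (2) and (3).
\end{proof}

Finally, we determine which von Neumann algebras can play the part of the masa. The answer shows, for example, that a non-atomic abelian algebra of uniform multiplicity two cannot.

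\begin{theorem}\label{T:sharp}
Let $\fM$ be a von Neumann algebra on $\HH$. The following are equivalent.
\begin{enumerate}
\item $\fM$ contains a masa or a non-zero finite rank operator.
\item Every norm closed transitive algebra containing $\fM$ is algebraically transitive.
\item Every norm closed, weakly dense subalgebra of $\bh$ containing $\fM$ is algebraically transitive.
\end{enumerate}
\end{theorem}

\begin{proof}
($1\Rightarrow2$) The masa case is Theorem~\ref{T:arveson}. The other case is well known. If a norm closed transitive algebra $\AA$ contains a finite rank projection $E\ne0$, then $E\AA E=\BB(E\HH)$ by Burnside's theorem. So $\AA$ contains a rank one operator. As $\AA$ and $\AA^*$ are transitive, it contains all rank one operators.

($2\Rightarrow3$) A weakly dense algebra is transitive.

($3\Rightarrow1$) Suppose that (1) fails. Then $\fM'$ is not abelian, and it is the direct sum of a family of infinite type~I factors and an algebra with no minimal projections; either part may be absent. Choose a non-zero partial isometry $v\in\fM'$ such that $p=vv^*$ and $q=v^*v$ are orthogonal. If there is a type~I factor summand, arrange that $p+q$ is the identity of one such summand. Put $r=I-p-q$.

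The corners $q\fM'q$ and $r\fM'r$ contain non-atomic abelian von Neumann algebras $\fZ_1$ and $\fZ_2$ with identities $q$ and $r$, where $\fZ_2=0$ if $r=0$. Then
\[
\fZ=\{z+vzv^*+z':z\in\fZ_1,\ z'\in\fZ_2\}\subseteq\fM'
\]
is a non-atomic abelian von Neumann algebra which contains $r$ and commutes with $v$. The selfadjoint unitary $w=v+v^*+r$ commutes with $\fM$ and $\fZ$, and $wpw=q$. Let $e_1$ and $e_{-1}$ be its spectral projections for $1$ and $-1$.

Since $\fZ\cong L^\infty(\bbT)$, we may identify $\HH$ with a reducing subspace of $\KK=L^2(\bbT)\otimes\ell^2$ for $L^\infty(\bbT)\otimes I$, so that $\fZ$ is the restriction of this algebra. We extend operators on $\HH$ by zero. Let $\EE=(L^\infty(\bbT)\otimes I)'$. Fix $\lambda\in\bbT$ which is not a root of unity, and let $U$ be the unitary on $\KK$ given by rotation by $\lambda$. Choose integers $n_k$ with $\lambda^{n_k}\to-1$, let $u_k\in\fZ$ be multiplication by $\zeta\mapsto\zeta^{n_k}$, and put $w_k=wu_k$. Then
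\[
\CC=\{c\in\bh:\norm{w_kcw_k^*-c}\to0\}
\]
is a \cstar algebra containing $\fM$ and $\fZ$.

For $S\in\EE$ and $i,j\in\{1,-1\}$, conjugation by $w_k$ multiplies $e_iSU^ne_j$ by a scalar which tends to $ij(-1)^n$. So this operator lies in $\CC$ when $(-1)^n=ij$. Rotation by $\lambda^2$ is ergodic, so the operators $SU^n$ with $n$ even span a $*$-algebra with trivial commutant. Their span is thus weakly dense in $\BB(\KK)$, and multiplication by $U$ gives the same for $n$ odd. Hence $\CC$ is weakly dense in $\bh$. On the other hand, for $c\in\CC$ we have $\norm{pc}=\norm{qw_kcw_k^*}\to\norm{qc}$. Since $q\le p^\perp$, it follows that
\begin{equation}\label{E:corner}
\norm{c}\le2\|p^\perp c\|\qquad(c\in\CC).
\end{equation}

Write $p+q=\sum_{n\ge1}z_n$, with $z_n$ non-zero orthogonal projections in $\fZ$. Each $pz_n$ is non-zero, since it is equivalent to $qz_n$. So
\[
d=p^\perp+\sum_{n\ge1}n^{-1}pz_n
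\]
is a positive contraction with dense, non-closed range, and it commutes with $\fM$ and $\fZ$. Define
\[
\AA=\{a\in\bh: ad=dc\text{ for some }c\in\CC\}.
\]
This is an algebra which contains $\fM$ and leaves the range of $d$ invariant. In particular, it is not algebraically transitive. If $ad=dc$, then $p^\perp c=p^\perp ad$, so $\norm{c}\le2\norm{a}$ by~\eqref{E:corner}. Thus a Cauchy sequence in $\AA$ gives a Cauchy sequence in $\CC$, and $\AA$ is norm closed.

Let $r_n=r+z_1+\dots+z_n\in\fZ$, and let $d_n$ be the inverse of $d$ on $r_n\HH$. For $c\in r_n\CC r_n$ we have $dcd_n\in\AA$. So the weak closure of $\AA$ contains $r_n\bh r_n$ for every $n$. Since $r_n$ increases to $I$, the algebra $\AA$ is weakly dense, and (3) fails.
\end{proof}

\end{document}
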